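\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{The homometry problem for arithmetic weak model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
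The square-free integers and the visible lattice points are weak model sets of
maximal density, and so they are pure point diffractive. We treat the inverse
problem and prove that both are determined by their Bragg intensities: the Mirsky
measure is the only ergodic measure on point sets with this diffraction. For every
Erd\H os $\BB$-free system, in a lattice or a number field, we list all ergodic
solutions of the inverse problem. The only ambiguity consists in complementing
sub-sieves of density exactly $1/2$. We also show that above density $1/2$ an Euler
product for the intensities forces a pure point diffractive set to be a sieve. For
sieves of any density that remove boundedly many classes per modulus we obtain a
local-global principle at all but finitely many moduli, and for arbitrary
$\BB$-free systems in $\Z$ we recover all phases up to signs.
\end{abstract}

\section{Introduction}

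Let $\iota$ be a homomorphism from a countable abelian group $G$, such as $\Z^d$,
onto a dense subgroup of a compact abelian group $H$. A window $W\subseteq H$ and a
point $h\in H$ give rise to the weak model set $\{g\in G: h+\iota(g)\in W\}$. When
$h$ is chosen according to Haar measure, the law of this set is the Mirsky measure
$Q_W$. The square-free integers and the visible lattice points are of this form,
with a profinite group $H$ and a nowhere dense compact window.

Baake, Moody and Pleasants \cite{BMP} proved that these two sets are pure point
diffractive. Their dynamics, and that of the more general $\BB$-free systems, has
been much studied since Sarnak's lectures \cite{Sarnak}, see e.g.\
\cite{CS,ALR,DKKL} and, for general sieves, \cite{Araujo}. A structural explanation
was given by Keller and Richard \cite{KR}, and by Baake, Huck and Strungaru
\cite{BHS}. By \cite[Theorems~2 and~5]{KR}, a weak model set of maximal density is
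generic for its Mirsky measure, and this measure has pure point spectrum. The Bragg
intensities are the numbers $|\wh{1_W}(\chi)|^2$. So the way from the window to the
diffraction is well understood.

The question that motivates diffraction theory goes in the other direction: which
point sets produce a given diffraction? This is the homometry problem, or phase
problem. Already periodic sets need not be determined by their diffraction
\cite{Patterson,GM}, and Baake and Grimm \cite{BG} found distinct homometric model
sets. Uniqueness can be restored by using more data, such as three-point
correlations \cite{DM}, or by restricting the competitors, for instance to planar
convex windows \cite{AB}. Lenz and Moody \cite{LM} classified all ergodic solutions
for a given pure point diffraction within a wide class of stationary processes.
There the phases can be chosen essentially freely, but the solutions need not even
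be measures \cite{Terauds}, and the classification does not tell which of them are
point sets. As far as we know, this had not been decided for the square-free
integers, the visible points, or any other aperiodic $\BB$-free system.

In this paper we decide it, using the intensities alone and admitting all ergodic
measures on subsets of $G$ as competitors. In particular we assume nothing about
the topology of a competing window, or about its arithmetic origin.
\begin{itemize}
\item We find all solutions of the homometry problem for sieves that remove one
residue class, or one progression of classes, per modulus
(Theorem~\ref{th:elementary}).
\item We conclude that the square-free integers, the visible points and all
$k$-free lattice points are determined by their diffraction. Every set with their
Bragg intensities has all their pattern frequencies (Corollary~\ref{cor:visible}).
\item We prove a converse theorem: a pure point diffractive set of density larger
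than $1/2$ is a sieve as soon as its intensities are multiplicative
(Theorem~\ref{th:euler}). The constant $1/2$ is sharp.
\item We describe the solutions for every sieve of positive density that removes
boundedly many classes per modulus, up to their dependence on finitely many moduli
(Theorem~\ref{th:bounded}). This covers the power-free values of polynomials in one
variable.
\item For an arbitrary set $\BB$ of positive integers we show that the intensities
determine the phases up to translation and signs (Theorem~\ref{th:B}). The signs
are not determined in general.
\end{itemize}
Theorem~\ref{th:euler} should be compared with the work of Br\"udern
\cite{Bruedern}, who relates limit periodic sets with a multiplicative distribution
in residue classes to convergent sieves. That hypothesis involves the phases,
whereas ours does not. Ara\'ujo \cite{Araujo} recovers a sieve from its hull, which
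again contains much more information than the diffraction.

All four proofs follow one plan. The fact that an indicator function takes only the
values $0$ and $1$ imposes nonlinear inequalities on its Fourier intensities. The
arithmetic windows satisfy these inequalities with equality. Hence so does every
window homometric to them, and it remains to analyse the cases of equality.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:main} states the
results, and Section~\ref{sec:examples} discusses examples and the need for the
hypotheses. The proofs occupy Sections~\ref{sec:basic} to~\ref{sec:B}. Some
remaining questions are collected in Section~\ref{sec:outlook}.

\section{The setting}\label{sec:setting}

\subsection{Assumptions and notations}

\begin{enumerate}[(1)]
\item $G$ is a countable abelian group, $H$ is a compact metrisable abelian group,
and $\iota:G\to H$ is a homomorphism with dense image. In the language of
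\cite{KR}, the lattice is the graph of $\iota$, and the torus is $H$ itself. We
regard the dual group $\wh H$ as a countable subgroup of $\wh G$ via
$\chi\mapsto\chi\circ\iota$.
\item The Haar probability on $H$ is denoted by $m$, and integration against it by
$\E$. Fourier coefficients are $\wh f(\chi)=\E(f\overline\chi)$. For a function $F$
on a finite abelian group we also use the unnormalised transform
$\wt F(\chi)=\sum_tF(t)\overline{\chi(t)}$. Subsets of finite groups are identified
with their indicator functions.
\item A \emph{window} is a Borel subset of $H$. Windows that differ by a null set
are identified.
\item Two functions $f,f'\in L^2(H)$ are \emph{homometric} if $|\wh f|=|\wh{f'}|$.
Two windows are homometric if their indicator functions are. Equivalently,
$m(W\cap(W+t))$ is the same function of $t$ for both. The same terminology applies
to subsets of a finite abelian group.
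\item If $H=\prod_{i\in I}H_i$ with $I$ at most countable, we write
$H_J=\prod_{i\in J}H_i$ for $J\subseteq I$. We regard $H_J$ as a subgroup of $H$,
and $\wh{H_J}$ as a subgroup of $\wh H$. A character $\chi\in\wh H$ is the product
of its components $\chi_i\in\wh{H_i}$, almost all of which are trivial. An
\emph{$i$-fibre} of a function on $H$ is the function on $H_i$ obtained by fixing
all other coordinates.
\end{enumerate}

\subsection{The objects of interest}

\begin{enumerate}[(1)]
\item $G$ acts on the space $\{0,1\}^G$ of its subsets by $S_g\Lambda=\Lambda-g$.
An invariant probability measure $P$ on this space has the \emph{density}
$P(0\in\Lambda)$. Its \emph{diffraction} is the measure $\sigma_P$ on $\wh G$ with
\[
P(0\in\Lambda,\ g\in\Lambda)=\int\chi(g)\,d\sigma_P(\chi)\qquad(g\in G).
\]
\item For a window $W$ let $\nu_W(h)=\{g\in G:h+\iota(g)\in W\}$. The \emph{Mirsky
measure} $Q_W=m\circ\nu_W^{-1}$ is ergodic, being a factor of an ergodic rotation.
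It has density $m(W)$, and by Parseval's formula its diffraction is the point
measure with mass $|\wh{1_W}(\chi)|^2$ at each $\chi\in\wh H$.
\item A \emph{sieve} consists of a decomposition $H=\prod_{i\in I}H_i$ into finite
groups of orders $b_i$, and of non-empty proper subsets $R_i\subset H_i$ with
$\sum_i|R_i|/b_i<\infty$. For $J\subseteq I$ put
\[
W_J=\{h\in H: h_i\notin R_i\text{ for all }i\in J\},\qquad
\delta_J=m(W_J)=\prod_{i\in J}\Big(1-\frac{|R_i|}{b_i}\Big).
\]
The window of the sieve is the compact set $W=W_I$, and its density is
$\delta=\delta_I>0$.
\item We call $R_i$ \emph{elementary} if it is a single point, or an arithmetic
progression whose difference generates $H_i$. The Erd\H os $\BB$-free systems, in
lattices or in rings of algebraic integers, are the sieves with $R_i=\{0\}$.
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{From point sets to windows}

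The first proposition turns the homometry problem into a problem about Borel
windows. It is essentially known, compare \cite{BM,LM,LSS}. A short proof is
included in Section~\ref{sec:basic}.

\begin{proposition}[Reduction to windows]\label{prop:reduction}\quad
\begin{enumerate}[a)]
\item If $P$ is ergodic and $\sigma_P$ is concentrated on $\wh H$, then $P=Q_V$ for
some window $V\subseteq H$.
\item $Q_V$ and $Q_W$ have the same diffraction if and only if $V$ and $W$ are
homometric. They are equal if and only if $V$ is a translate of $W$.
\item Let $(A_n)_n$ be a F\o lner sequence in $G$, and let $\Lambda_n\subseteq G$
be any sets such that
\begin{equation}\label{eq:intensities}
\lim_{n\to\infty}\frac1{|A_n|}\Big|\sum_{g\in\Lambda_n\cap A_n}\chi(\iota(g))\Big|
=|\wh{1_W}(\chi)|\qquad\text{for all }\chi\in\wh H .
\end{equation}
Let $Q_n$ be the law of $\Lambda_n-g$, where $g$ is uniformly distributed in $A_n$.
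Then every weak limit point of $(Q_n)_n$ equals $Q_V$ for some $V$ homometric to
$W$.
\end{enumerate}
\end{proposition}

\begin{definition}
A window $W$ is \emph{determined by its diffraction} if every window homometric to
$W$ is a translate of $W$.
\end{definition}

In that case $Q_W$ is the only ergodic measure with its diffraction, and every set
$\Lambda$ that satisfies \eqref{eq:intensities} with $\Lambda_n=\Lambda$ is generic
for $Q_W$.

\subsection{Results for sieves}

A set of measure $1/2$ is homometric to its complement. This is Babinet's
principle. Our first theorem says that for elementary sieves there is no other
source of homometry.

\begin{theorem}[Elementary sieves]\label{th:elementary}
Let $W$ be the window of a sieve in which all $R_i$ are elementary.
\begin{enumerate}[a)]
\item A window is homometric to $W$ if and only if it is a translate of
\[
W_{J_0}\cap W_{J_1}^c\cap\dots\cap W_{J_n}^c
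\]
for some $n\geq0$ and some partition $I=J_0\cup\dots\cup J_n$ with
$\delta_{J_1}=\dots=\delta_{J_n}=\frac12$. The set $J_0$ may be empty.
\item $W$ is determined by its diffraction if and only if there is no
$J\subseteq I$ with $|J|\geq2$ and $\delta_J=\frac12$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:visible}
Let $kd\geq2$. The Mirsky measure of the $k$-free points of $\Z^d$ is the only
ergodic measure on $\{0,1\}^{\Z^d}$ with its diffraction. Every subset of $\Z^d$
with the same Bragg intensities, in the sense of \eqref{eq:intensities}, is generic
for it. This applies to the square-free integers $(k=2,\ d=1)$ and to the visible
lattice points $(k=1,\ d\geq2)$.
\end{corollary}

The intensities of a sieve are multiplicative, which is why its pair correlation is
a singular series with an Euler product. The next theorem is a converse. No window
is given in advance, and the groups $H_i$ need not be finite.

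\begin{theorem}[Euler products]\label{th:euler}
Let $H=\prod_{i\in I}H_i$, and let $P$ be ergodic with density
$\delta\geq\frac12$. Suppose that $\sigma_P$ is concentrated on $\wh H$ and that
\begin{equation}\label{eq:euler}
\frac{\sigma_P\{\chi\}}{\delta^2}=\prod_{i\in I}\frac{\sigma_P\{\chi_i\}}{\delta^2}
\qquad\text{for all }\chi\in\wh H .
\end{equation}
Then $P=Q_V$, where either $V=\prod_iV_i$ with Borel sets $V_i\subseteq H_i$, or
$\delta=\frac12$ and $V^c$ is such a product.
\end{theorem}

\begin{corollary}[Local-global principle]\label{cor:local-global}
Let $W=\prod_iU_i$ with Borel sets $U_i\subseteq H_i$, and let $m(W)>\frac12$. The
windows homometric to $W$ are exactly the products $\prod_iV_i$ in which each $V_i$
is homometric to $U_i$.
\end{corollary}

Below density $1/2$ the local-global principle survives at almost all moduli,
provided the sets $R_i$ have bounded size.

\begin{theorem}[Bounded sieves]\label{th:bounded}
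Let $W$ be the window of a sieve with $\sup_i|R_i|<\infty$, and let $V$ be
homometric to $W$. Then there are a finite set $I_0\subseteq I$, a finite partition
$I\setminus I_0=J_0\cup\dots\cup J_n$, and sets $R_i'\subset H_i$ homometric to
$R_i$ $(i\notin I_0)$ with the following property. For each $x\in H_{I_0}$, on the
cylinder $\{h:h_{I_0}=x\}$ the window $V$ is either empty or agrees with
\begin{equation}\label{eq:section}
W'_{J_0}\cap\bigcap_{l\in K(x)}(W'_{J_l})^c
\end{equation}
for some $K(x)\subseteq\{1,\dots,n\}$. Here $W'_J$ is defined like $W_J$, with
$R_i'$ in place of $R_i$.
\end{theorem}

\subsection{Results for arbitrary sets of multiples}

Let now $G=\Z$, let $H=\Zh=\prod_p\Z_p$ be the ring of profinite integers, and let
$\BB$ be any set of positive integers. The Mirsky measure of the $\BB$-free system
\cite{DKKL} is that of the window
\[
W_\BB=\Zh\setminus\bigcup_{b\in\BB}b\,\Zh .
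\]
Without coprimality this window has no product structure.

\begin{theorem}[Phases of $\BB$-free systems]\label{th:B}
Let $V$ be homometric to $W_\BB$. Then there is $a\in\Zh$ such that membership of
$h$ in $V-a$ depends only on the valuations $v_p(h_p)$, $p$ prime. Consequently
there are signs $s(q)\in\{-1,1\}$ such that
\[
\wh{1_{V-a}}(\chi)=s(q)\,\wh{1_{W_\BB}}(\chi)
\qquad\text{for every character $\chi$ of order $q$.}
\]
\end{theorem}

\subsection{Remarks and comments}

\begin{remark}[Competitors in $\R^d$]
If $G$ is a lattice in $\R^d$, nothing is lost by considering only subsets of $G$.
Indeed, suppose that the autocorrelation of an ergodic simple point process in
$\R^d$ is concentrated on $G$. Then almost surely all differences of its points lie
in $G$. Hence the process is the suspension of an ergodic measure on $\{0,1\}^G$,
to which our results apply.
\end{remark}

\begin{remark}[Boolean functions]
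The proofs use ideas from the analysis of Boolean functions. On the discrete cube,
the modulus of a first level Fourier coefficient is at most the corresponding
influence, with equality just for functions that are increasing or decreasing in
that variable \cite[Ch.~2]{ODonnell}. Lemma~\ref{lem:equality} is a vector valued
form of this fact. The proof of Proposition~\ref{prop:structure} resembles the
characterisation of read-once formulae in \cite{KLNSW}.
Proposition~\ref{prop:rectangle} is a relative of the Friedgut--Kalai--Naor theorem
\cite{FKN} in its form for blocks of variables \cite{RS}, and of the theorem of
Ahlswede and Katona \cite{AK}, which bounds a sum of the two quantities whose
product we bound.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Power-free lattice points}

For the $k$-free points of $\Z^d$ we have $H_p=(\Z/p^k\Z)^d$ and $R_p=\{0\}$. Each
$\delta_J$ is at least $1/\zeta(kd)\geq6/\pi^2>1/2$. So
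Corollary~\ref{cor:visible} follows from Theorem~\ref{th:elementary}b and
Proposition~\ref{prop:reduction}.

For the square-free integers the statement is entirely elementary. Suppose that
$\Lambda\subseteq\Z$ satisfies
\[
\lim_{N\to\infty}\frac1N\Big|\sum_{n\in\Lambda\cap[1,N]}e^{2\pi i an/q}\Big|
=\frac6{\pi^2}\prod_{p\mid q}\frac1{p^2-1}
\]
for every reduced fraction $a/q$ with cube-free denominator, including $q=1$. Then
for every finite $F\subset\Z$ the set of $n\geq1$ with $n+F\subseteq\Lambda$ has
density $\prod_p(1-|F\bmod p^2|/p^2)$, as in Mirsky's formula.

\subsection{Number fields and polynomial values}

\begin{example}
Let $K$ be a number field and $k\geq2$. By Theorem~\ref{th:elementary}, the
$k$-free integers of $K$ are determined by their diffraction if and only if no set
$J$ of prime ideals satisfies
$\prod_{\mathfrak p\in J}(1-N\mathfrak p^{-k})=\frac12$. This holds whenever
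$\zeta_K(k)<2$, for example for the square-free Gaussian integers. It fails for the
square-free integers of $\Q(\sqrt{-23})$. There $2$ and $3$ split, and
$\frac34\cdot\frac34\cdot\frac89=\frac12$.
\end{example}

\begin{example}
For the integers $n$ such that $n$ and $n+1$ are square-free we have
$R_p=\{-1,0\}\subset\Z/p^2\Z$, and the density is less than $1/2$. If $2\in J$ and
$|J|\geq2$, then $\delta_J<\frac12$. If $2\notin J$, then
$\delta_J\geq1-2(\pi^2/8-1)>\frac12$. So this set is determined by its diffraction
as well.

More generally, consider a separable polynomial in $\Z[x]$ whose values have no
common $k$-th power divisor other than $1$, where $k\geq2$. Its sets $R_p$ of roots
modulo $p^k$ have bounded size by Hensel's lemma. After the primes with
$R_p=\emptyset$ are discarded, Theorem~\ref{th:bounded} applies.
\end{example}

\subsection{Limits of the theorems}

In the first two examples we use that a set of primes with divergent sum of
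reciprocals has, for each $c\in(0,1)$, an infinite subset $J$ with
$\prod_{p\in J}(1-1/p)=c$.

\begin{example}[The density $1/2$ and the bound on $|R_i|$]\label{ex:threshold}
Take disjoint infinite sets of primes $J$ and $J'$, with $H_p=\Z/p\Z$ and
$R_p=\{0\}$, such that $\delta_J=\frac12$. The density of the sieve on $J\cup J'$
can be any number in $(0,\frac12)$. The homometric window $V=W_{J'}\cap W_J^c$ is
not a product, and neither is its complement. So the threshold in
Theorem~\ref{th:euler} is sharp.

Now merge each prime of $J$ with one prime of $J'$, bijectively, into a single
modulus. The resulting sieve has the same window, but $|R_i|$ is unbounded. At every
index, $1_V$ has two non-constant fibres that are neither equal nor complementary.
So the conclusion of Theorem~\ref{th:bounded} fails.
\end{example}

\begin{example}[The signs in Theorem~\ref{th:B}]\label{ex:signs}
Take disjoint sets of primes $J_1,\dots,J_4$ with
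$\prod_{p\in J_l}(1-1/p)=1-1/\sqrt2$. Let $y_l$ be the indicator function of
divisibility by some prime in $J_l$, and put
\[
\BB=J_1J_2\cup J_3J_4,\qquad \BB'=J_1J_3\cup J_2J_4 .
\]
The two windows have indicator functions $(1-y_1y_2)(1-y_3y_4)$ and
$(1-y_1y_3)(1-y_2y_4)$. As $\E(y_ly_{l'})=\frac12$ for $l\neq l'$, both are
homometric to $y_1y_2y_3y_4$. They are not translates of each other, because only
the first is the product of a function of the coordinates in $J_1\cup J_2$ and a
function of the other coordinates. Thus two $\BB$-free systems with
$\sum_{b\in\BB}1/b<\infty$ can have the same diffraction and different Mirsky
measures.
\end{example}

\begin{example}[Ergodicity]
For $\BB=\{4,5\}$, picture $H=\Z/4\Z\times\Z/5\Z$ as an array with four rows and
five columns. Then $W^c$ is a cross of $8$ points. It contains $20$ ordered pairs
of distinct points in a common row, and $12$ in a common column. For two full
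columns these numbers are $(8,24)$. For a full row together with three points of
another row they are $(26,6)$. Choose one of the last two sets, with probabilities
$\frac13$ and $\frac23$, and permute rows and columns uniformly at random. Since
$\frac13(8,24)+\frac23(26,6)=(20,12)$, the complement defines a stationary random
subset of $\Z$ with the diffraction of $Q_W$. Its law is not $Q_W$. So some
hypothesis like ergodicity or \eqref{eq:intensities} is needed for uniqueness.
\end{example}

\section{Basic observations}\label{sec:basic}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
a) The function $e(\Lambda)=1_\Lambda(0)$ has spectral measure $\sigma_P$. Hence
$e=\sum_{\chi\in\wh H}e_\chi$ in $L^2(P)$, where
$e_\chi\circ S_g=\chi(\iota(g))e_\chi$. Let $\lambda$ be an ergodic joining of $P$
with the rotation on $H$. The function $e_\chi(\Lambda)\overline{\chi(h)}$ is
invariant, so it is $\lambda$-a.e.\ constant. Therefore $e(\Lambda)$ agrees
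$\lambda$-a.e.\ with a function of $h$, which must be an indicator function $1_V$.
By invariance $\Lambda=\nu_V(h)$ holds $\lambda$-a.e., so $P=Q_V$.

b) Only the necessity in the second claim needs proof. If $Q_V=Q_W$, form the
relatively independent joining of two copies of $(H,m)$ over this common factor. It
is invariant under diagonal translation by $\iota(G)$, hence by $H$. So it is the
law of a pair $(h,h+a)$, where $h$ has law $m$ and is independent of $a$. As
$1_V(h)=1_W(h+a)$ almost surely, we have $V=W-a$ for some $a$.

c) Pass to a subsequence along which the laws of $(\Lambda_n-g,\iota(g))$ converge
to a measure $\lambda$. It is invariant, so its second marginal is $m$. Let
$\varphi(h)$ be the conditional probability of $0\in\Lambda$ given $h$. By
\eqref{eq:intensities}, $\varphi$ is homometric to $1_W$. Thus
$\E\varphi^2=m(W)=\E\varphi$. As $0\leq\varphi\leq1$, it follows that $\varphi=1_V$
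for a window $V$. Hence $e(\Lambda)=1_V(h)$ holds $\lambda$-a.e., and we conclude
as in a).
\end{proof}

\begin{lemma}\label{lem:equality}
Let $\alpha$ be a bounded random vector in a finite-dimensional Hilbert space, with
$\|\alpha\|\in\{0\}\cup[1,\infty)$ almost surely. If
$\|\E\alpha\|=\E\|\alpha\|^2=c>0$, then $\alpha$ equals the unit vector
$\E\alpha/c$ with probability $c$, and is zero otherwise.
\end{lemma}

\begin{proof}
We have $c=\|\E\alpha\|\leq\E\|\alpha\|\leq\E\|\alpha\|^2=c$. Equality in the
second inequality gives $\|\alpha\|\in\{0,1\}$. Equality in the first shows that
$\alpha$ is a non-negative multiple of $\E\alpha$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $H=\prod_iH_i$, and let $\pi_i$ be Borel maps from $H_i$ to countable sets. Let
$f$ be bounded and measurable. Suppose that, for each $i$, almost every $i$-fibre of
$f$ is a.e.\ a function of $\pi_i$. Then $f$ is a.e.\ a function of
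$(\pi_i(h_i))_{i\in I}$.
\end{lemma}

\begin{proof}
Averaging the coordinate $h_i$ over the level sets of $\pi_i$ leaves $f$ unchanged.
These operators commute with each other and with conditioning on $(h_i)_{i\in S}$,
for any finite $S$. So the conditional expectation of $f$ given $(h_i)_{i\in S}$ is
a function of $(\pi_i(h_i))_{i\in S}$. Now apply martingale convergence.
\end{proof}

For the rest of this section let $W$ be the window of a sieve, let $V$ be homometric
to $W$, and put $f=1_V$. Let $S\subseteq I$ be finite, and let $\chi\in\wh{H_S}$
have non-trivial components $\chi_i$ for all $i\in S$. Define
\[
f^\chi(h)=\sum_{t\in H_S}f(t,h_{I\setminus S})\overline{\chi(t)},\qquad
r(\chi)=\prod_{i\in S}|\wt{R_i}(\chi_i)| .
\]

\begin{lemma}\label{lem:partial}
$f^\chi$ is homometric to $r(\chi)1_{W_{I\setminus S}}$. In particular
\begin{equation}\label{eq:partial}
|\E f^\chi|=r(\chi)\,\delta_{I\setminus S},\qquad
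\E|f^\chi|^2=r(\chi)^2\,\delta_{I\setminus S}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficient of $f^\chi$ at $\psi\in\wh{H_{I\setminus S}}$ is
$|H_S|\wh f(\chi\psi)$, and all its other coefficients vanish. So $f^\chi$ is
homometric to
$(1_W)^\chi=\prod_{i\in S}(-\wt{R_i}(\chi_i))\cdot1_{W_{I\setminus S}}$.
\end{proof}

Denote by $F_i=F_i(h)$ the $i$-fibre of $f$ through $h$. It is a random subset of
$H_i$, and $\wt{F_i}(\chi)=f^\chi$ for non-trivial $\chi\in\wh{H_i}$. Put
\[
\delta_i'=\delta_{I\setminus\{i\}},\qquad \rho_i=\E F_i/\delta_i' .
\]
By \eqref{eq:partial}, $|\wt{\rho_i}(\chi)|=|\wt{R_i}(\chi)|$ for $\chi\neq1$. Call
a symmetric bilinear form $q$ on the real functions on $H_i$ \emph{diagonal} if
$q(F,F)=\sum_{\chi\neq1}w(\chi)|\wt F(\chi)|^2$ with real weights $w(\chi)$. For
such a form, \eqref{eq:partial} gives
\begin{equation}\label{eq:diagonal}
\E\,q(F_i,F_i)=\delta_i'\,q(R_i,R_i),\qquad q(\rho_i,\rho_i)=q(R_i,R_i).
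\end{equation}

\section{Rigid coordinates: Proof of Theorem~\ref{th:elementary}}\label{sec:rigid}

We keep the notation just introduced.

\begin{definition}
The function $f$ is \emph{rigid at $i$} if there is a set $R_i'\subset H_i$
homometric to $R_i$ such that almost surely $F_i$ is one of $\emptyset$, $H_i$,
$R_i'$ and $H_i\setminus R_i'$.
\end{definition}

\begin{lemma}\label{lem:elementary}
If $R_i$ is elementary, then $f$ is rigid at $i$, with $R_i'$ a translate of $R_i$.
\end{lemma}

\begin{proof}
Let $T=H_i\setminus\{0\}$ if $R_i$ is a point. Otherwise let $T=\{d\}$, where $d$ is
the difference of the progression. As $T$ generates $H_i$, the formula
\[
\|F\|_T^2=\frac1{2|T|}\sum_{t\in T}\sum_{s\in H_i}|F(s+t)-F(s)|^2
\]
defines a Hilbert norm on real functions modulo constants, and it comes from a
diagonal form. Let $F$ be a non-empty proper subset of $H_i$. In the first case
$\|F\|_T^2=|F|(b_i-|F|)/(b_i-1)$. In the second case $\|F\|_T^2$ is the number of
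maximal progressions of difference $d$ in $F$. So $\|F\|_T\geq1=\|R_i\|_T$.

By \eqref{eq:diagonal} we have $\|\E F_i\|_T=\E\|F_i\|_T^2=\delta_i'$. Two
non-constant indicator functions that differ by a constant are equal. Therefore
Lemma~\ref{lem:equality} yields a set $C$ with $\|C\|_T=1$ such that $F_i=C$ with
probability $\delta_i'$, and $F_i$ is constant otherwise. It follows that
$|\wt C(\chi)|=|\wt{R_i}(\chi)|$ for $\chi\neq1$, and Parseval's formula gives
$|C|(b_i-|C|)=|R_i|(b_i-|R_i|)$. So $C$ or its complement has $|R_i|$ elements. As
this set has norm $1$, it is a translate of $R_i$.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that $f$ is rigid at all $i$ outside a finite set $I_0$. Then $V$ has the
form described in Theorem~\ref{th:bounded}, with the sets $R_i'$ given by rigidity.
If $I_0=\emptyset$, then
$V=W'_{J_0}\cap(W'_{J_1})^c\cap\dots\cap(W'_{J_n})^c$ with
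$\delta_{J_1}=\dots=\delta_{J_n}=\frac12$.
\end{proposition}

\begin{proof}
For $i\notin I_0$ let $y_i=1_{R_i'}(h_i)$. By Lemma~\ref{lem:local}, $f$ is a
function of $x=h_{I_0}$ and $y=(y_i)_{i\notin I_0}$. Since $\sum_i\E y_i<\infty$,
the pair $(x,y)$ almost surely lies in the countable set of pairs with finitely
supported $y$, and every point of this set has positive probability. We regard $f$
as a function on this set, so that almost sure identities hold everywhere.

\emph{Step 1: Differences have constant sign.}
Write $\partial_ig=g|_{y_i=1}-g|_{y_i=0}$. Let $S\subseteq I\setminus I_0$ have one
or two elements, and put $\partial_S=\prod_{i\in S}\partial_i$. Choose non-trivial
characters $\chi_i$ with $\wt{R_i}(\chi_i)\neq0$. Then
$f^\chi=\prod_{i\in S}\wt{R_i'}(\chi_i)\cdot\partial_Sf$, so \eqref{eq:partial}
gives
\[
|\E\,\partial_Sf|=\E(\partial_Sf)^2=\delta_{I\setminus S}.
\]
As $\partial_Sf$ is integer valued, Lemma~\ref{lem:equality} shows that
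\[
\partial_Sf=\varepsilon_SD_S,\qquad\text{where }\varepsilon_S\in\{-1,1\},\quad
D_S\in\{0,1\},\quad \E D_S=\delta_{I\setminus S}.
\]

\emph{Step 2: Negative signs.}
If $\varepsilon_j=-1$, then $f=f|_{y_j=1}+(1-y_j)D_j$. The second summand has mean
$\delta_{\{j\}}\delta_{I\setminus\{j\}}=\E f$, so the first vanishes. The same
argument applies to $D_i$ in place of $f$. Hence
\begin{align}
\varepsilon_j=-1&\quad\Longrightarrow\quad f=(1-y_j)D_j,\label{eq:neg1}\\
\varepsilon_i=1,\ \varepsilon_{ij}=-1&\quad\Longrightarrow\quad
D_i=(1-y_j)D_{ij}.\label{eq:neg2}
\end{align}
Let $J_0=\{j:\varepsilon_j=-1\}$. By \eqref{eq:neg1}, $f$ vanishes outside
$W'_{J_0}$.

\emph{Step 3: Classes of indices.}
For distinct $i,j\notin I_0\cup J_0$ write $i\sim j$ if $\varepsilon_{ij}=-1$. This
symmetric relation holds if and only if $D_i$ vanishes on $\{y_j=1\}$. One
implication is \eqref{eq:neg2}. For the other, note that the vanishing gives
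$\partial_j\partial_if\leq0$, and that $D_{ij}$ is not identically zero.

Suppose that $i\sim j$ and $i\sim l$ with $j\neq l$. Then $D_{ij}=D_i|_{y_j=0}$
vanishes on $\{y_l=1\}$. So does $D_j=(1-y_i)D_{ij}$, which means that $j\sim l$.
Hence, together with equality, $\sim$ is an equivalence relation.

Let $J$ be one of its classes. If $y_j=1$ for some $j\in J$, then changing any other
coordinate in $J$ does not change $f$. Any two non-empty finite subsets of $J$ are
connected, through their union, by such changes. So $f$ depends on
$(y_j)_{j\in J}$ only through $\max_{j\in J}y_j$, which is the indicator function of
$(W'_J)^c$. Therefore, on $W'_{J_0}$, we can write $f=\Phi(x,K)$, where $K$ is the
finite set of classes that meet the support of $y$.

\emph{Step 4: The function $\Phi$.}
For $i,j$ in different classes we have $\partial_if\geq0$ and
$\partial_i\partial_jf\geq0$. Thus $\Phi(x,\cdot)$ is increasing and supermodular:
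\[
\Phi(x,K\cap K')\geq\Phi(x,K)+\Phi(x,K')-\Phi(x,K\cup K').
\]
So the family of finite sets $K$ with $\Phi(x,K)=1$ is closed under intersections
and under passing to finite supersets. It is either empty or consists of all finite
supersets of one finite set $K(x)$. Every class belongs to some $K(x)$, because no
$D_i$ is identically zero. As $H_{I_0}$ is finite, there are only finitely many
classes $J_1,\dots,J_n$. This proves \eqref{eq:section}.

Finally let $I_0=\emptyset$. Then all classes occur in the single set $K(x)$. Fix
$l\geq1$ and write $f=(1-1_{W'_{J_l}})\,g$, where $g$ does not depend on the
coordinates in $J_l$. Then $\delta=(1-\delta_{J_l})\E g$. For $i\in J_l$ we also
have $\delta_{I\setminus\{i\}}=\E D_i=\delta_{J_l\setminus\{i\}}\E g$, that is,
$\delta=\delta_{J_l}\E g$. Hence $\delta_{J_l}=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:elementary}]
a) Necessity follows from Lemma~\ref{lem:elementary} and
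Proposition~\ref{prop:structure} with $I_0=\emptyset$. Sufficiency holds because
$W_J^c$ is homometric to $W_J$ when $\delta_J=\frac12$, and because Fourier
coefficients multiply for functions of disjoint sets of coordinates.

b) If $\delta_{\{i\}}=\frac12$, then $H_i\setminus R_i$ is a translate of $R_i$. So
one-element classes in a) produce only translates of $W$. If $|J|\geq2$ and
$\delta_J=\frac12$, consider $W_{I\setminus J}\cap W_J^c$. For $i\in J$, every value
of $h_i$ occurs on a subset of positive measure of this window. Hence it is not a
translate of $W$.
\end{proof}

\section{Rectangles: Proof of Theorem~\ref{th:euler}}\label{sec:euler}

\begin{proposition}\label{prop:rectangle}
Let $A$ be a measurable subset of measure $\delta\geq\frac12$ in the product of two
probability spaces $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$. With $A_x$ and $A^y$
denoting its sections, put
\[
a_1=\int\mu_2(A_x)^2\,d\mu_1(x),\qquad a_2=\int\mu_1(A^y)^2\,d\mu_2(y).
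\]
Then $a_1a_2\leq\delta^3$. If equality holds, then up to a null set either $A$ is a
rectangle, or $\delta=\frac12$ and $A^c$ is a rectangle.
\end{proposition}

\begin{proof}
Let $X$ be uniformly distributed in $[0,1]$, and let $Y$ have the law of
$x\mapsto\mu_2(A_x)$. Indexed letters denote copies of these variables, all
independent. Ties between an $X$ and a $Y$ have probability zero. We have
\begin{equation}\label{eq:nested}
a_2=\iint\mu_2(A_x\cap A_{x'})\,d\mu_1(x)\,d\mu_1(x')
\leq\E\min(Y_1,Y_2)=:a_2^* .
\end{equation}
For an alternating word $w$ in $X$ and $Y$, let $[w]$ be the probability that
independent copies of its letters are strictly increasing. Then
\[
[XY]=\delta,\qquad[YX]=1-\delta,\qquad[XYX]=\delta-a_1,\qquad[YXY]=\delta-a_2^* .
\]
The square of $\sum_{i,j=1}^2(-1)^{i+j}1_{\{X_i<Y_j\}}$ equals $1$ if the two $X$'s
and the two $Y$'s alternate on the line, and $0$ otherwise. Taking expectations and
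dividing by $4$ gives
\begin{equation}\label{eq:alternate}
[XYXY]+[YXYX]=\delta-a_1-a_2^*+\delta^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:words}
[XYX]\,[YXY]\leq[XY]\,[YXYX]+[YX]\,[XYXY].
\end{equation}
The left side is the probability of $E=\{X_1<Y_0<X_2,\ Y_1<X_0<Y_2\}$. The first
term on the right is the probability of $T=\{Y_1<X_0<Y_0<X_2,\ X_1<Y_2\}$. According
to the order of $X_1$ and $Y_2$, the event $E\cap\{X_0<Y_0\}$ splits into
\[
E'=T\cap\{X_1<Y_0,\ X_0<Y_2\}\quad\text{and}\quad
E''=\{Y_1<X_0<Y_2<X_1<Y_0<X_2\}.
\]
Exchanging $X_0$ and $X_1$ turns $E''$ into the equally likely event
\[
T''=\{Y_1<X_1<Y_2<X_0<Y_0<X_2\}\subseteq T\setminus E' .
\]
So $\PP(E\cap\{X_0<Y_0\})\leq\PP(T)$. The same argument with the letters $X$ and $Y$
interchanged bounds $\PP(E\cap\{Y_0<X_0\})$ by the second term. This proves
\eqref{eq:words}.

As $1-\delta\leq\delta$, we obtain from \eqref{eq:words} and \eqref{eq:alternate}
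\[
(\delta-a_1)(\delta-a_2^*)\leq\delta\,(\delta-a_1-a_2^*+\delta^2),
\]
which simplifies to $a_1a_2^*\leq\delta^3$.

Suppose now that $a_1a_2=\delta^3$, so that every step was an equality. By
\eqref{eq:nested}, for almost every pair $(x,x')$ one of $A_x$ and $A_{x'}$ contains
the other up to a null set. Hence $A$ is a rectangle if $Y$ takes only one non-zero
value, and $A^c$ is a rectangle if $Y$ takes only one value different from $1$.

If $\delta>\frac12$, then $0=[XYXY]=\E\big(Y_1(Y_2-Y_1)^+\big)$, so $Y$ takes only
one non-zero value. If $\delta=\frac12$, we use that $T\setminus(E'\cup T'')$ has
probability zero. This event contains
\[
\{Y_1<X_0<Y_0<X_1<Y_2,\ Y_0<X_2\}\quad\text{and}\quad
\{X_1<Y_1=Y_2<X_0<Y_0<X_2\}.
\]
As the first of these is null, the law of $Y$ is supported on at most two points. As
the second is null, $Y$ does not take two values in $(0,1)$. So $A$ or $A^c$ is a
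rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
By Proposition~\ref{prop:reduction}a we have $P=Q_V$. Fix $i\in I$ and regard $V$ as
a subset of $H_i\times H_{I\setminus\{i\}}$. By Parseval's formula, the numbers in
Proposition~\ref{prop:rectangle} are $a_1=\sigma_P(\wh{H_i})$ and
$a_2=\sigma_P(\wh{H_{I\setminus\{i\}}})$. Summing \eqref{eq:euler} over all $\chi$
gives $\delta=a_1a_2/\delta^2$. So $V$ is a rectangle for the splitting at $i$, or
else $\delta=\frac12$ and $V^c$ is one.

One of these two alternatives holds for all $i$ simultaneously. Otherwise there are
$i\neq j$ such that only $V$ is a rectangle at $i$, and only $V^c$ is a rectangle at
$j$. The side $V_i\subseteq H_i$ of the first rectangle does not have full measure,
since $V^c$ would then be a rectangle at $i$ too. The same holds for the side
$C_j\subseteq H_j$ of the second. Then the set
$\{h:h_i\notin V_i,\ h_j\notin C_j\}$ has positive measure, but meets both $V$ and
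$V^c$ in null sets, which is absurd.

Replacing $V$ by $V^c$ if necessary, assume that $V$ is a rectangle at every $i$,
with side $V_i\subseteq H_i$. Let $\E_S$ denote integration over the coordinates in
a finite set $S$. By induction on $|S|$,
\[
1_V(h)=\prod_{i\in S}\frac{1_{V_i}(h_i)}{\E 1_{V_i}}\cdot(\E_S1_V)(h).
\]
As $S$ increases to $I$, the last factor tends to $\delta$ almost surely, by reverse
martingale convergence and Kolmogorov's zero-one law. So $1_V$ vanishes outside
$\prod_iV_i$ and is constant on this set. Hence $V=\prod_iV_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local-global}]
The intensities of a product window satisfy \eqref{eq:euler}. So the preceding proof
shows that a window homometric to $W$ is a product $\prod_iV_i$. Comparing
coefficients at $\chi\in\wh{H_i}$ gives
$|\wh{1_{V_i}}(\chi)|/\E 1_{V_i}=|\wh{1_{U_i}}(\chi)|/\E 1_{U_i}$. Squaring and
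summing over $\chi$ yields $\E 1_{V_i}=\E 1_{U_i}$. Thus $V_i$ is homometric to
$U_i$. The converse is clear.
\end{proof}

\section{Rigidity at large moduli: Proof of Theorem~\ref{th:bounded}}
\label{sec:bounded}

We use the notation of Sections~\ref{sec:basic} and~\ref{sec:rigid}. In view of
Proposition~\ref{prop:structure}, it suffices to show that $f=1_V$ is rigid at all
but finitely many $i$. Suppose it is not. Then there are a number $k$ and an
infinite sequence of distinct indices $i$ with $|R_i|=k$ at which $f$ is not rigid.
All limits below are taken along this sequence, and we pass to subsequences without
changing notation. Note that $b_i\to\infty$ and $\delta_i'\to\delta$.

For real functions on $H_i$ we use the diagonal form
\[
\langle F,F'\rangle=\frac1{b_i}\sum_{\chi\neq1}\wt F(\chi)\overline{\wt{F'}(\chi)},
\qquad\|F\|^2=\langle F,F\rangle .
\]
For sets it equals $|F\cap F'|-|F||F'|/b_i$. In particular $\|F\|^2\geq\frac12$ for
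every non-empty proper subset $F$. By \eqref{eq:diagonal},
$\E\|F_i\|^2\to\delta k$ and $\|\rho_i\|^2\to k$.

We need three simple facts.
\begin{enumerate}[(A)]
\item Let $R\subseteq H_i$ have $k$ elements, and let $L\geq1$ be an integer. At
least $b_i/L^k$ characters satisfy $|\chi(t)-1|\leq2\pi/L$ for all $t\in R$. To see
this, divide the circle into $L$ equal arcs, apply the pigeonhole principle to the
vectors $(\chi(t))_{t\in R}$, and divide the characters in the fullest cell by one
of them.
\item Let $X_n\geq0$ and $X\geq0$ be integrable. If $(X-X_n)^+\to0$ in probability
and $\limsup\E X_n\leq\E X$, then $X_n\to X$ in $L^1$. This follows from
$|X_n-X|=X_n-X+2(X-X_n)^+$ and dominated convergence.
\item Let $\beta_n$ be homometric to $1_{W_{I\setminus S_n}}$, where
$\delta_{S_n}\to1$. Then a subsequence of $(\beta_n)_n$ converges in $L^2$ to a
function homometric to $1_W$. Indeed, $|\wh{\beta_n}|\to|\wh{1_W}|$ in $\ell^2$, so
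it suffices to choose a subsequence along which every Fourier coefficient converges.
\end{enumerate}

The first three steps show that $f$ is approximately rigid at $i$. The fourth turns
this into exact rigidity.

\paragraph{Step 1: The sizes of the fibres converge.}
For $h\in H$ and $s\in H_i$ put $u_i(s)=f(h+s)-f(h)$, and let $N_i=N_i(h)$ be the
number of $s$ with $u_i(s)\neq0$. Then $\|F_i\|^2=N_i(1-N_i/b_i)$. Averaging over
$h_i$ gives $\E N_i=2\E\|F_i\|^2\leq2k$. Hence $N_i-\|F_i\|^2\to0$ in probability.

By (A) there are non-trivial $\chi_i\in\wh{H_i}$ with
$r_i:=|\wt{R_i}(\chi_i)|\to k$. Let $\beta_i$ be $f^{\chi_i}/r_i$, multiplied by a
constant of modulus one so that $\E\beta_i>0$. By Lemma~\ref{lem:partial} and (C) we
may assume that $\beta_i\to Z$ in $L^2$, where
\begin{equation}\label{eq:moments}
\E Z=\E|Z|^2=\delta .
\end{equation}
Since $r_i|\beta_i|=|\wt{u_i}(\chi_i)|\leq N_i$, we have
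$(k|Z|-\|F_i\|^2)^+\to0$ in probability. Moreover
$\E\|F_i\|^2\to k\delta\leq k\E|Z|$. By (B), $\|F_i\|^2\to k|Z|$ in $L^1$. In
particular $\E|Z|=\delta=\E Z$, so $Z\geq0$. We have shown that
\begin{equation}\label{eq:sizes}
\|F_i\|^2\to kZ\ \text{ in }L^1,\qquad N_i\to kZ\ \text{ in probability.}
\end{equation}

\paragraph{Step 2: The limit $Z$ is an indicator function.}
Let $j$ be the successor of $i$ in our sequence. For $s\in H_i$ and $t\in H_j$ put
\[
\Delta(s,t)=f(h+s+t)-f(h+s)-f(h+t)+f(h),
\]
and define
\[
N=\sum_{s,t}\Delta(s,t)^2,\qquad
M=\frac1{b_ib_j}\sum_{\chi\neq1}\sum_{\psi\neq1}|f^{\chi\psi}|^2,
\]
where $\chi\in\wh{H_i}$ and $\psi\in\wh{H_j}$. By \eqref{eq:partial},
$\E M\to\delta k^2$. Parseval's formula on $H$ gives $\E N=4\E M$, because
$\sum_s|\chi(s)-1|^2=2b_i$ for $\chi\neq1$, and similarly for $\psi$.

For non-trivial $\chi$ and $\psi$ we have
$|f^{\chi\psi}|=|\wt\Delta(\chi\psi)|$. Furthermore $|\wt\Delta|\leq N$ everywhere,
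since $\Delta$ is integer valued. So Parseval's formula on $H_i\times H_j$ gives
\[
0\leq N-M\leq N^2\Big(\frac1{b_i}+\frac1{b_j}\Big).
\]
As $\E N$ is bounded, $N-M\to0$ in probability.

Suppose that $u_i(s)\neq0$ and $u_j(t)\neq0$. Then $\Delta(s,t)\in\{-1,-2\}$ if
$f(h)=0$, and $\Delta(s,t)\in\{1,2\}$ if $f(h)=1$. Therefore
\begin{equation}\label{eq:product}
N\geq N_iN_j,\quad\text{with equality only if }\Delta=\pm\,u_i\otimes u_j .
\end{equation}
By \eqref{eq:sizes}, $N_iN_j\to k^2Z^2$ in probability. By \eqref{eq:moments},
$\E M\to\E(k^2Z^2)$. Thus (B) applies and gives $M\to k^2Z^2$ in $L^1$. So the
integer $N-N_iN_j$ tends to zero in probability. With probability tending to one we
therefore have equality in \eqref{eq:product}, and then
$|f^{\chi_i\chi_j}|=|f^{\chi_i}|\,|f^{\chi_j}|$.

It follows that $\beta_{ij}:=f^{\chi_i\chi_j}/(r_ir_j)$ satisfies
$|\beta_{ij}|\to Z^2$ in probability. By Lemma~\ref{lem:partial} and (C), a
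subsequence of the $\beta_{ij}$ converges in $L^2$ to a function of squared norm
$\delta$. Hence $\E Z^4=\delta$. Together with \eqref{eq:moments} this gives
\[
\E\big(Z(Z-1)^2(Z+2)\big)=\E(Z^4-3Z^2+2Z)=0 .
\]
As $Z\geq0$, we conclude that $Z=1_A$ for a set $A$ of measure $\delta$.

\paragraph{Step 3: The typical non-constant fibre.}
By \eqref{eq:sizes} we have $\E(1_{A^c}\|F_i\|^2)\to0$. Therefore
\[
\E\|F_i-1_A\rho_i\|^2=\E\|F_i\|^2-2\delta_i'\|\rho_i\|^2
+2\E\big(1_{A^c}\langle F_i,\rho_i\rangle\big)+\delta\|\rho_i\|^2\longrightarrow0 .
\]
Moreover $N_i=k$ on $A$, outside a set whose measure tends to zero. So for large $i$
we can choose fibres $C_i$ such that $\|C_i-\rho_i\|\to0$, and such that $C_i$ or
its complement is a set $R_i'$ of $k$ elements. For every $t\in H_i$,
\begin{align*}
\big||R_i'\cap(R_i'+t)|-|R_i\cap(R_i+t)|\big|
&\leq\frac1{b_i}\sum_{\chi\neq1}\big||\wt{C_i}(\chi)|^2-|\wt{\rho_i}(\chi)|^2\big|\\
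&\leq\|C_i-\rho_i\|\,(\|C_i\|+\|\rho_i\|).
\end{align*}
The left side is an integer, and the right side tends to zero. Hence $R_i'$ is
homometric to $R_i$ for all large $i$.

\paragraph{Step 4: There are no other fibres.}
Fix a large $i$, and write $b,\delta',\rho,R$ for $b_i,\delta_i',\rho_i,R_i'$.
Replacing every fibre by its complement changes $\rho$ into $-\rho$ modulo constants
and preserves \eqref{eq:diagonal}. So we may assume that $C_i=R$. Then
$\|\rho-R\|$ is as small as we please, and \eqref{eq:diagonal} holds with $R$ in
place of $R_i$.

Let $\Gamma$ be the set of non-trivial characters with $|\chi(t)-1|\leq\frac12$ for
all $t\in R$. By (A) we have $|\Gamma|\geq cb$ with $c=13^{-k}/2$. Define
\[
\langle F,F'\rangle_\Gamma=\frac1{|\Gamma|}\sum_{\chi\in\Gamma}
\operatorname{Re}\big(\wt F(\chi)\overline{\wt{F'}(\chi)}\big),\qquad
q(F,F')=\langle F,F'\rangle-\lambda\langle F,F'\rangle_\Gamma,
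\]
where $\lambda=c/\big(2(k+2)(1+\sqrt{2k})\big)$. The form $q$ is diagonal. Call a
set $F\subseteq H_i$ \emph{exceptional} if it differs from $\emptyset$, $H_i$ and
$R$. For sets that are not exceptional, $q(F,F-R)=0$. We claim that there is
$\kappa>0$, depending only on $k$, such that for large $b$
\begin{equation}\label{eq:certificate}
q(F,F-R)\geq\kappa\|F\|^2\qquad\text{for every exceptional set }F.
\end{equation}

Let $n=|F|$, and suppose first that $F\subset R$. Then
$\langle F,F-R\rangle=n(k-n)/b\geq0$. For $t,t'\in R$ and $\chi\in\Gamma$ we have
$\operatorname{Re}(\chi(t)\overline{\chi(t')})\geq\frac12$, so
$\langle F,R-F\rangle_\Gamma\geq n(k-n)/2\geq\frac12$. Hence
$q(F,F-R)\geq\lambda/2\geq\lambda\|F\|^2/(2k)$.

Suppose next that $F\not\subset R$. There are three ranges of $n$.
\begin{itemize}
\item[-] If $n\leq\sqrt b$, then
$\langle F,R\rangle\leq\min(n-1,k)\leq nk/(k+1)$, and
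$\|F\|^2\geq n(1-b^{-1/2})$.
\item[-] If $\sqrt b<n\leq b/2$, then $\langle F,R\rangle\leq k$, and
$\|F\|^2\geq\sqrt b/2$.
\item[-] If $n>b/2$, then
$\langle F,R\rangle\leq k(1-n/b)\leq(2k/b)\|F\|^2$.
\end{itemize}
For large $b$ we obtain $\langle F,F-R\rangle\geq\|F\|^2/(k+2)$ in each range. On
the other hand, the Cauchy--Schwarz inequality and $\|R\|^2\leq k\leq2k\|F\|^2$ give
\[
\lambda\,|\langle F,F-R\rangle_\Gamma|\leq\frac\lambda c\,\|F\|\,\|F-R\|
\leq\frac{\|F\|^2}{2(k+2)} .
\]
This proves \eqref{eq:certificate}.

Let $E$ be the event that $F_i$ is exceptional, and put
$\theta=\E(1_E\|F_i\|^2)$. From \eqref{eq:certificate} and \eqref{eq:diagonal},
\begin{equation}\label{eq:quadratic}
\kappa\theta\leq\E\,q(F_i,F_i-R)=\delta'\big(q(R,R)-q(\rho,R)\big)
=\frac{\delta'}2\,q(\rho-R,\rho-R)\leq\frac{\delta'}2\|\rho-R\|^2 .
\end{equation}
Let $\tau$ be the probability that $F_i=R$. The identity
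$\E\|F_i\|^2=\delta'\|R\|^2$ says that $\delta'-\tau=\theta/\|R\|^2$. Modulo
constants we have $\delta'(\rho-R)=\E(1_EF_i)-(\delta'-\tau)R$. Since non-empty
proper subsets have norm at least $1/\sqrt2$, it follows that
$\delta'\|\rho-R\|\leq2\sqrt2\,\theta$. Inserting this into \eqref{eq:quadratic}, we
get
\[
\kappa\theta\leq\sqrt2\,\|\rho-R\|\,\theta .
\]
For large $i$ this forces $\theta=0$. So $f$ is rigid at $i$, contrary to the choice
of our sequence. Theorem~\ref{th:bounded} is proved.\qed

\section{Sets of multiples: Proof of Theorem~\ref{th:B}}\label{sec:B}

Write $W=W_\BB$ and $f=1_V$, and fix a prime $p$. Every $p$-fibre of $W^c$ is a
union of ideals of $\Z_p$. So it is $p^j\Z_p$ for some $j\geq0$ that depends on the
other coordinates, or it is empty, in which case we put $j=\infty$ and $p^{-j}=0$.
For $k\geq0$ let
\[
c_k=\E\big(p^{-j}1_{\{j>k\}}\big).
\]
Let $t\in\Z_p$ have valuation $k$, and let $\chi$ be a character of $\Z_p$ of order
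$p^{k+1}$. A computation in each fibre gives $m(W\triangle(W+t))=2c_k$ and
$\wh{1_W}(\chi)=-c_k$. As $V$ is homometric to $W$,
\begin{equation}\label{eq:levels}
m(V\triangle(V+t))=2c_k,\qquad|\wh f(\chi)|=c_k .
\end{equation}
Call $k$ \emph{active} if $c_k>0$. Since $c_k$ is non-increasing in $k$, the active
levels form an initial segment of the non-negative integers. If $k$ is not active,
then $f$ is invariant under every $t$ of valuation $k$.

\begin{lemma}\label{lem:coset}
For each active $k$ there is a set $C_k\subseteq\Z_p$, which is a coset of
$p^{k+1}\Z_p$ if $p$ is odd and of $2^k\Z_2$ if $p=2$, with the following property.
For every $t$ of valuation $k$ and almost every $h$,
\[
f(h)\neq f(h+t)\quad\Longrightarrow\quad h_p\in C_k\ \text{ or }\ h_p+t\in C_k .
\]
\end{lemma}

\begin{proof}
Fix $\chi$ of order $p^{k+1}$, and let $t$ have valuation $k$. Define
$\alpha(h)\in\C^{p-1}$ by
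\[
\alpha_r(h)=\sum_{l=0}^{p-1}f(h+lt)\,\overline{\chi(h+lt)}^{\,r}\quad(1\leq r<p),
\qquad\|\alpha\|^2=\frac1{p-1}\sum_{r=1}^{p-1}|\alpha_r|^2 .
\]
Let $s=\sum_{l=0}^{p-1}f(h+lt)$. As $\chi(t)$ is a primitive $p$-th root of unity,
Parseval's formula on $\Z/p\Z$ gives $\|\alpha\|^2=s(p-s)/(p-1)$. This number is $0$
or at least $1$.

Now $s(p-s)$ counts the pairs $l<l'$ with $f(h+lt)\neq f(h+l't)$, and each
$(l'-l)t$ has valuation $k$. So \eqref{eq:levels} gives $\E\|\alpha\|^2=pc_k$.
Furthermore $\E\alpha_r=p\wh f(\chi^r)$, so $\|\E\alpha\|=pc_k$ as well. By
Lemma~\ref{lem:equality}, almost surely either $s\in\{0,p\}$, or
$s\in\{1,p-1\}$ and $\alpha_1=\omega$, where $\omega=\wh f(\chi)/c_k$.

In the second case, $f$ takes at one point $h^*$ among the $h+lt$ a value that it
takes at none of the others, and $\alpha_1=\pm\overline{\chi(h^*)}$. Hence $h_p^*$
lies in
\[
C_k=\{x\in\Z_p:\overline{\chi(x)}^{\,2}=\omega^2\}.
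\]
This set does not depend on $t$. It is non-empty, because the second case has
positive probability. So it is a coset of the kernel of $\chi^2$, which is the
subgroup named in the lemma. Finally, if $f(h)\neq f(h+t)$, then we are in the
second case and $h^*\in\{h,h+t\}$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $k+1$ is active, then $C_{k+1}\subseteq C_k$.
\end{lemma}

\begin{proof}
Let $C$ be the coset of $p^{k+1}\Z_p$ that contains $C_{k+1}$. Since $C_k$ is a
union of such cosets, it suffices to exclude that $C\cap C_k=\emptyset$. In that
case there is $t$ of valuation $k$ such that $C+t$ is also disjoint from $C_k$. For
$p=2$ any such $t$ will do. For odd $p$ there are $p-1\geq2$ possible cosets $C+t$,
and at most one of them is $C_k$. By Lemma~\ref{lem:coset}, $f(h+t)=f(h)$ for almost
all $h$ with $h_p\in C$.

Let $t'$ have valuation $k+1$, and let $E=\{h:f(h)\neq f(h+t')\}$. This set has
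measure $2c_{k+1}>0$. By Lemma~\ref{lem:coset} at level $k+1$, and because
$C+t'=C$, we have $h_p\in C$ for almost all $h\in E$. By the previous paragraph,
$E+t\subseteq E$ up to a null set. This is impossible, since $C+t$ is disjoint from
$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By Lemma~\ref{lem:chain} and compactness, there is $a_p\in\Z_p$ that lies in $C_k$
for all active $k$. Suppose that $x,t\in\Z_p$ satisfy
$v_p(x-a_p)=v_p(x+t-a_p)=j$, and that $t$ has valuation $k<\infty$. Then $k\geq j$,
and $k\geq j+1$ if $p=2$. So if $k$ is active, neither $x$ nor $x+t$ lies in $C_k$.

Combining Lemma~\ref{lem:coset} with the invariance at inactive levels and Fubini's
theorem, we see that almost every $p$-fibre of $f$ is a.e.\ a function of
$v_p(x-a_p)$. This holds for every prime $p$. Lemma~\ref{lem:local} now gives the
first assertion, with $a=(a_p)_p$.

Consequently $V-a$, like $W$, is invariant under multiplication by the units of
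$\Zh$. The units act transitively on the characters of a given order, and $-1$ is a
unit. So the Fourier coefficients of both windows are real and depend only on the
order of the character. As their moduli agree, the second assertion follows.
\end{proof}

\section{Outlook}\label{sec:outlook}

\paragraph{The sign problem}
For general $\BB$, Theorem~\ref{th:B} reduces the phase problem to a choice of
signs, but we have not classified the admissible choices. In
Example~\ref{ex:signs} the ambiguity still comes from Babinet's principle. We do not
know whether this is always so, nor whether classical examples such as the deficient
numbers are determined by their diffraction.

\paragraph{Sieves of low density}
Our results leave open the sieves of density less than $1/2$ with unbounded
$|R_i|$. Square-free values of polynomials in several variables can be of this kind.
By Example~\ref{ex:threshold}, a general theorem would have to allow for splitting
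the groups $H_i$. Also, the set $I_0$ in Theorem~\ref{th:bounded} is obtained by a
compactness argument, and an effective bound for it would be useful.

\paragraph{Non-abelian sieves}
Proposition~\ref{prop:rectangle} involves no group structure, and the proof of
Theorem~\ref{th:euler} uses only norms of conditional expectations. This suggests
that the converse theorem extends to sieves in non-abelian arithmetic groups, in the
setting proposed at the end of \cite{KR}.

\end{document}
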